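\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\mi}{\mathfrak m}
\newcommand{\h}{\widetilde H}

\begin{document}

\title[Regularity of powers and the Kim--Lew conjecture]{Regularity of powers of monomial ideals and the Kim--Lew conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal with $\reg I\leqslant r$. We bound $\reg I^{(t+1)}$ by the maximum number of points of an $(r,t)$ set-pair system. For every $t$ and all large $r$ this bound is attained, and it equals the Erd\H os--Gallai number $\eta(r,t+1)$. Hence, for every tolerance $t$, the conjecture of Kim and Lew on tolerance complexes of $d$-Leray complexes is true for all large $d$. For ordinary powers of an arbitrary monomial ideal we prove $\reg I^s\leqslant 2r\binom{rs}{r}$, which for $s=2$ is optimal up to a factor linear in $r$.
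\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and a finite set $V$. Let $R:=K[x_v\mid v\in V]$ and let $\mi$ be the ideal generated by the variables. The regularity of a finitely generated graded $R$-module $M$ is
$$\reg M:=\max\{i+j\mid H^i_{\mi}(M)_j\ne0\}.$$

Sums and intersections of monomial ideals have regularity at most the sum of the regularities \cite{KM,He}. Powers behave differently: Terai and Sturmfels found monomial ideals with $\reg I^2>2\reg I$ (see \cite{St}). Much is known about $\reg I^s$ and $\reg I^{(s)}$ when $I$ is fixed and $s$ grows (see \cite{DHNT,HT}). If instead $I$ varies, two questions arise.
\medskip
\begin{enumerate}
\item Are $\reg I^{(s)}$ and $\reg I^s$ bounded in terms of $\reg I$ and $s$, independently of the number of variables?
\item If so, what is the best bound?
\end{enumerate}
\medskip

For edge ideals of graphs it was recently proved that $\reg I^{(s)}=\reg I^s\leqslant\reg I+2s-2$ (see \cite{CH,DM}). For general squarefree ideals an answer is predicted by a conjecture from Helly-type geometry, which we now recall.

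A simplicial complex $\Delta$ on $V$ is {\it $d$-Leray} if its induced subcomplexes have no reduced homology over $K$ in dimensions $\geqslant d$. Equivalently, its Stanley--Reisner ideal satisfies $\reg I_\Delta\leqslant d+1$. The {\it $t$-tolerance complex} of $\Delta$ is
$$\T_t(\Delta):=\{F\cup T\mid F\in\Delta,\ T\subseteq V,\ |T|\leqslant t\}.$$
Its Stanley--Reisner ideal is generated by the squarefree monomials of $I_\Delta^{(t+1)}$ \cite[Section 3]{Se}. The {\it Erd\H os--Gallai number} $\eta(r,s)$ is the largest number of non-isolated vertices in an $r$-uniform hypergraph whose covering number is $s$ and drops when any edge is deleted.

\medskip
\noindent{\bf Conjecture} (Kim--Lew \cite[Conjecture 1.3]{KL}). {\it If $\Delta$ is $d$-Leray, then $\T_t(\Delta)$ is $(\eta(d+1,t+1)-1)$-Leray.}
\medskip

Montejano and Oliveros \cite{MO} proved the corresponding bound for minimal nonfaces. Under the stronger hypothesis that $\Delta$ is $d$-collapsible, Kim and Lew obtained a Leray bound which agrees with the conjecture for $d=1$ and is larger for $d>1$; under the same hypothesis they settled $(d,t)=(2,1)$. Selvaraja \cite{Se} proved the conjecture for several classes of complexes, and reduced the case of flag complexes to the inequality for edge ideals quoted above.

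An {\it $(r,t)$ set-pair system} is a family of pairs of sets $(A_j,T_j)$ with $|A_j|\leqslant r$ and $|T_j|\leqslant t$, such that $A_i\cap T_j=\emptyset$ if and only if $i=j$. Following Tuza \cite{Tu}, let $n(r,t)$ be the maximum of $|\bigcup_j(A_j\cup T_j)|$ over such systems. By \cite{NP} it is at most $\binom{r+t}{t+1}+\binom{r+t}{r+1}$. Our first result holds for all values of the parameters.

\medskip
\noindent{\bf Theorem \ref{T1}.} {\it Let $I$ be a non-zero proper squarefree monomial ideal with $\reg I\leqslant r$. Then $\reg I^{(t+1)}\leqslant n(r,t)$ for all $t\geqslant1$.}
\medskip

The main result says that this is the exact answer when $r$ is large. For $r\geqslant 2$ put
$$\lambda(r,t):=\max_{1\leqslant b\leqslant r-1}\left\{(r-b)\binom{b+t}{t}+b+t\right\}.$$

\medskip
\noindent{\bf Theorem \ref{T2}.} {\it For every $t\geqslant1$ there is $r_0(t)$ such that, for $r\geqslant r_0(t)$, the maximum of $\reg I^{(t+1)}$ over all squarefree monomial ideals with $\reg I\leqslant r$ equals $\eta(r,t+1)=\lambda(r,t)$.}
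\medskip

It follows that the Kim--Lew conjecture is true, and sharp, for every $t$ and all $d\geqslant r_0(t)-1$ (Corollary \ref{C1}). We do not prove the whole conjecture. For each $t\geqslant2$ finitely many $d$ remain, and for these we only obtain the bound $n(d+1,t)-1$, which exceeds the conjectured one when $t$ is much larger than $d$.

For ordinary powers we answer the first question in general, and the second up to a linear factor when $s=2$. In particular, no polynomial in $\reg I$ bounds $\reg I^2$.

\medskip
\noindent{\bf Theorem \ref{T3}.} {\it Let $I$ be a non-zero proper monomial ideal with $\reg I\leqslant r$. Then $\reg I^s\leqslant 2r\binom{rs}{r}$ for all $s\geqslant1$. For each $r\geqslant2$ there is such an ideal with $\reg I^2>\frac12\binom{2r-2}{r-1}$.}
\medskip

Our starting point is the method of Hang and Trung \cite{HT}. They use Takayama's formula to describe local cohomology in degree $\alpha$ through the linear inequalities that $\alpha$ satisfies, so that regularity becomes the value of a discrete optimization problem. Their problem is an integer program with a totally unimodular matrix. We have no unimodularity, and instead remove the inequalities one at a time (Lemma \ref{step}). Those which the cohomology needs form a set-pair system. The complex used in this step refines the idea of Kalai and Meshulam \cite{KM} of computing homology from links and induced subcomplexes.

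Section 1 collects the facts we need on regularity and degree complexes. Section 2 solves the optimization problem for set-pair systems when $r$ is large. Section 3 treats symbolic powers and tolerance complexes, and Section 4 treats ordinary powers.

\section{Preliminary}

A simplicial complex on $V$ is any family of subsets of $V$ closed under taking subsets; the void family $\emptyset$ is allowed. We write $\Delta[W]$ for the subcomplex induced on $W$, and $x_F:=\prod_{v\in F}x_v$. Induced subcomplexes and links of a $d$-Leray complex are $d$-Leray (see \cite{KM}). With the convention $\reg R=0$, we have the following known facts.

\begin{lem}\label{facts}
Let $I$ and $J$ be non-zero monomial ideals and $m$ a monomial.
\begin{enumerate}
\item \cite{KM,He} $\reg(I+J)\leqslant\reg I+\reg J$.
\item \cite[Lemma 4.2]{CHHKTT} $\reg(I:m)\leqslant\reg I$.
\item \cite[Lemma 4.4]{HHZ} The ideal generated by the monomials of $I$ which divide $m$ is zero or has regularity at most $\reg I$.
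\end{enumerate}
\end{lem}

For a complex $\Gamma$ on $V$ and $W\subseteq V$, let $\mathcal C(W,\Gamma)$ be the augmented cochain complex of the simplex on $W$ relative to $\Gamma[W]$. It has a basis $e_\sigma$, where $\sigma\subseteq W$ and $\sigma\notin\Gamma$, and we place $e_\sigma$ in degree $|\sigma|$. Denote its cohomology by $H^p(W,\Gamma)$. Then
\begin{equation}\label{shift}
H^p(W,\Gamma)\cong\h^{p-2}(\Gamma[W];K)\quad\text{if }W\ne\emptyset.
\end{equation}
If $\Gamma$ is void, then $H^p(W,\Gamma)\neq0$ only for $W=\emptyset$ and $p=0$.

For $\alpha\in\mathbb Z^V$ and $T\subseteq V$ put $\alpha(T):=\sum_{v\in T}\alpha_v$, $|\alpha|:=\alpha(V)$ and $G_\alpha:=\{v\mid\alpha_v<0\}$. The {\it degree complex} of a monomial ideal $J$ is
$$\Delta_\alpha(J):=\{F\subseteq V\setminus G_\alpha\mid x^\alpha\notin JR[x_v^{-1}\mid v\in F\cup G_\alpha]\}.$$
Takayama's formula \cite{Ta} (see also \cite[Section 1]{HT}) reads
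\begin{equation}\label{TA}
\dim_KH^i_{\mi}(R/J)_\alpha=\dim_K\h_{i-|G_\alpha|-1}(\Delta_\alpha(J);K).
\end{equation}

\begin{lem}\label{degree}
Let $I$ be a non-zero proper squarefree monomial ideal with $\reg I\leqslant r$. There are an $(r-1)$-Leray complex $\Delta$ on a set $V'\neq\emptyset$, a vector $\alpha\in\N^{V'}$ and an integer $p$ such that
$$\reg I^{(t+1)}\leqslant|\alpha|+p\quad\text{and}\quad H^p(V',\Gamma)\neq0,$$
where $\Gamma$ is generated by the faces $F\in\Delta$ with $\alpha(V'\setminus F)\leqslant t$.
\end{lem}

\begin{proof}
Write $I=I_\Sigma$. Choose $i$ and $\beta$ with $H^i_{\mi}(R/I^{(t+1)})_\beta\ne0$ and $\reg I^{(t+1)}=|\beta|+i+1$, and put $G:=G_\beta$. The ideal $I^{(t+1)}$ is the intersection of the ideals $(x_v\mid v\notin F)^{t+1}$ over the facets $F$ of $\Sigma$. Hence $\Delta_\beta(I^{(t+1)})$ is generated by the sets $F\setminus G$, where $F\supseteq G$ is a facet with $\beta(V\setminus F)\leqslant t$. By (\ref{TA}) this complex is not void. So $G\in\Sigma$, and $G\ne V$ because $I\neq0$.

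Let $V':=V\setminus G$, $\Delta:=\lk_\Sigma G$ and $p:=i-|G|+1$, and let $\alpha$ be the restriction of $\beta$ to $V'$. Then $\Gamma=\Delta_\beta(I^{(t+1)})$ and $|\beta|\leqslant|\alpha|-|G|$. Now apply (\ref{shift}) and (\ref{TA}).
\end{proof}

We also use two classical inequalities.

\begin{lem}\label{Bol}
Let $(A_j,T_j)$, $j=1,\dots,m$, be pairs of disjoint finite sets.
\begin{enumerate}
\item \cite{Bo} If $A_i\cap T_j\ne\emptyset$ for all $i\ne j$, then $\sum_j\binom{|A_j|+|T_j|}{|T_j|}^{-1}\leqslant1$.
\item \cite{Fr} If $A_i\cap T_j\ne\emptyset$ for all $i<j$, and $|A_j|\leqslant a$, $|T_j|\leqslant b$ for all $j$, then $m\leqslant\binom{a+b}{a}$.
\end{enumerate}
\end{lem}

\section{Set-pair systems}

In this section we show that $n(r,t)=\eta(r,t+1)=\lambda(r,t)$ for large $r$. This is the value suggested by the following classical construction (see \cite{Tu}, and \cite{IKLLS,NP} for further work on $n(r,t)$).

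\begin{exm}\label{E1}
Let $1\leqslant b\leqslant r-1$ and let $S$ be a set of size $b+t$. For each $b$-subset $B$ of $S$ take a set $Y_B$ of $r-b$ new vertices, these sets being pairwise disjoint. The hypergraph with edges $B\cup Y_B$ has covering number $t+1$, because in a cover any vertex of $Y_B$ can be replaced by one of $B$. After deleting the edge $B\cup Y_B$, the $t$-set $S\setminus B$ is a cover.
\end{exm}

Given any hypergraph as in the definition of $\eta(r,t+1)$, pair each edge with a cover of size $t$ of the other edges. This is an $(r,t)$ set-pair system. Together with Example \ref{E1} we get
\begin{equation}\label{chain}
\lambda(r,t)\leqslant\eta(r,t+1)\leqslant n(r,t).
\end{equation}

Now let $(A_j,T_j)$, $j=1,\dots,m$, be an $(r,t)$ set-pair system with $n(r,t)$ points, where $r\geqslant2$ and $t\geqslant 1$. We have $m\geqslant2$, since $\lambda(r,t)\geqslant r(t+1)>r+t$. Also $|T_j|=t$ for all $j$, since otherwise a new point could be added. Put
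$$Z:=\bigcup_jT_j,\quad B_j:=A_j\cap Z,\quad b_j:=|B_j|,\quad S_j:=B_j\cup T_j,\quad w_j:=\binom{b_j+t}{t}^{-1}.$$
The pairs $(B_j,T_j)$ form a set-pair system, $1\leqslant b_j\leqslant r$, and
\begin{equation}\label{value}
n(r,t)\leqslant|Z|+\sum_j(r-b_j).
\end{equation}

Write $T-u+v$ for $(T\setminus\{u\})\cup\{v\}$. A {\it defect} is a triple $(j,u,v)$ with $u\in T_j$ and $v\in B_j$ such that $T_j-u+v$ is none of the sets $T_i$. Let $\gamma$ be the number of defects. We first show that each defect causes a loss in Bollob\'as' inequality, by refining its proof through random orderings \cite{Ka}.

\begin{lem}\label{R1}
Let $\theta:=1/(8r+8)$. Then $1-\sum_jw_j\geqslant\gamma\,\theta^{t+1}/8$.
\end{lem}

\begin{proof}
Let $\xi_z$, $z\in Z$, be independent and uniform in $[0,1]$, and put
$$g_j:=\min_{z\in B_j}\xi_z-\max_{z\in T_j}\xi_z.$$
The event $g_j>0$ has probability $w_j$. These events are pairwise disjoint, because $g_i+g_j\leqslant0$ for $i\ne j$.

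Fix a defect $(j,u,v)$ and let $L:=\{i\mid T_i\cap B_j=\{v\},\ B_i\cap T_j=\{u\}\}$. Let $\Omega(j,u,v)$ be the event that the following two conditions hold:
\begin{enumerate}
\item[(a)] $\xi<\theta$ on $T_j\setminus\{u\}$, $\ 2\theta<\xi_v<\xi_u<3\theta$, and $\xi>4\theta$ on $B_j\setminus\{v\}$;
\item[(b)] there is no $i\in L$ with $\xi<4\theta$ on all of $T_i\setminus S_j$.
\end{enumerate}
They involve disjoint sets of variables, so they are independent. Condition (a) has probability $\frac12\theta^{t+1}(1-4\theta)^{b_j-1}\geqslant\frac14\theta^{t+1}$.

For $i\in L$ we have $T_i\cap S_j\subseteq T_j-u+v$ and $B_i\cap S_j\subseteq B_j-v+u$. The two sets on the right are disjoint, so the pairs $(B_i\setminus S_j,T_i\setminus S_j)$, $i\in L$, form a set-pair system. Moreover $s_i:=|T_i\setminus S_j|\geqslant1$, since $(j,u,v)$ is a defect. As $\binom{r+s}{s}\leqslant(r+1)^s$, Lemma \ref{Bol}(1) gives
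$$\sum_{i\in L}(4\theta)^{s_i}\leqslant\frac12\sum_{i\in L}(r+1)^{-s_i}\leqslant\frac12.$$
Thus (b) has probability at least $\frac12$, and $\Omega(j,u,v)$ has probability at least $\theta^{t+1}/8$.

On $\Omega(j,u,v)$ we have $-\theta<g_j<0$. Suppose that also $g_i>-\theta$ for some $i\ne j$. Since $B_i$ meets $T_j$, we get $\xi<4\theta$ on $T_i$, whence $T_i\cap B_j=\{v\}$. Then $\xi>\xi_v-\theta>\theta$ on $B_i$, whence $B_i\cap T_j=\{u\}$. This contradicts (b).

So on $\Omega(j,u,v)$ the index $j$ is the only one with $g_j>-\theta$. The points $u$ and $v$ are then determined by $\xi$ as well. Hence the events $\Omega(j,u,v)$ are disjoint from each other and from all the events $g_i>0$. Adding up the probabilities proves the lemma.
\end{proof}

In the rest of this section $t$ is fixed, and implied constants depend only on $t$.

\begin{lem}\label{R2}
$\sum_j|Z\setminus S_j|=O(r^{t-1})\,\gamma$.
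\end{lem}

\begin{proof}
We assign a defect to each pair $(j,z)$ with $z\in Z\setminus S_j$. Choose $k$ with $z\in T_k$, and start a walk at $h=j$.

Suppose the walk is at an index $h$ with $z\notin S_h$. Then $h\ne k$, so we can pick $v\in B_h\cap T_k$ and $u\in T_h\setminus T_k$. If $(h,u,v)$ is a defect, stop and take it. Otherwise $T_h-u+v=T_{h'}$ for some $h'$, and we move to $h'$. Note that $z\notin T_{h'}$. If $z\in B_{h'}$, stop and take $(h',v,z)$. This is a defect, because $T_{h'}-v+z=T_h-u+z$ misses $B_h$ and differs from $T_h$. If $z\notin B_{h'}$, continue from $h'$.

Each move increases $|T_h\cap T_k|$. Hence the walk stops at a defect $(h,u,v)$ with $v\in T_k\setminus T_h$, after at most $|T_h\cap T_k|$ moves.

It remains to count the pairs $(j,z)$ leading to a given defect $(h,u,v)$. There are at most $2^t$ choices for $P:=T_h\cap T_k$; let $q:=|P|\leqslant t-1$. The pairs $(B_i,T_i\setminus(P\cup\{v\}))$ with $T_i\supseteq P\cup\{v\}$ form a set-pair system. By Lemma \ref{Bol} there are therefore $O(r^{t-q-1})$ choices for $k$, and then at most $t$ for $z$. Finally, if $T_{i'}=T_i-u'+v'$ is a move, then $v'\in T_{i'}$, and $u'\in B_{i'}$ because $B_{i'}$ meets $T_i$. So a move can be reversed in at most $tr$ ways, which leaves $O(r^q)$ choices for $j$. The total is $O(r^{t-1})$.
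\end{proof}

\begin{lem}\label{R3}
For every $t\geqslant1$ there is $r_0(t)$ such that $n(r,t)=\eta(r,t+1)=\lambda(r,t)$ for all $r\geqslant r_0(t)$.
\end{lem}

\begin{proof}
Write $\lambda:=\lambda(r,t)$ and $\varphi(b):=(r-b)\binom{b+t}{t}$. Then
\begin{equation}\label{phi}
\varphi(b)+b+t\leqslant\lambda\quad\text{for }1\leqslant b\leqslant r.
\end{equation}
By (\ref{chain}) it suffices to show that the right side of (\ref{value}) is at most $\lambda$. If $t=1$, then $|Z|=m$ and $B_j=Z\setminus T_j$, so this is (\ref{phi}) for $b=m-1$.

Let $t\geqslant2$ and let $r$ be large. By Lemma \ref{Bol} we have $|Z|\leqslant tm=O(r^t)$, while
$$\lambda\geqslant\varphi(\lfloor r/2\rfloor)=(1+o(1))\frac{r^{t+1}}{2^{t+1}\,t!}.$$
We distinguish two kinds of indices.

\noindent{\it Case $1$}: $b_j<r/4$. Then $\varphi(b_j)\leqslant(1+o(1))r^{t+1}/(4^t\,t!)$. Since $4^t>2^{t+1}$, it follows that $\varphi(b_j)\leqslant\lambda-|Z|$.

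\noindent{\it Case $2$}: $b_j\geqslant r/4$. Then $w_j=O(r^{-t})$, and (\ref{phi}) gives $\varphi(b_j)\leqslant\lambda-|Z|+|Z\setminus S_j|$.

Since $r-b_j=\varphi(b_j)w_j$, Lemmas \ref{R1} and \ref{R2} yield
\begin{align*}
\sum_j(r-b_j)&\leqslant(\lambda-|Z|)\sum_jw_j+O(r^{-t})\sum_j|Z\setminus S_j|\\
&\leqslant\lambda-|Z|-\gamma\left(\frac{(\lambda-|Z|)\theta^{t+1}}{8}-O(r^{-1})\right).
\end{align*}
The product $(\lambda-|Z|)\theta^{t+1}$ is bounded below by a positive constant depending only on $t$. So the bracket is positive for large $r$, and we are done.
\end{proof}

\section{Regularity of symbolic powers}

Let $\Delta$ be an $(r-1)$-Leray complex on $V$ and let $Z\subseteq V$. For subsets $T,B$ of $Z$ and a family $\A$ of subsets of $Z$, put
$$\Gamma_T:=\{\sigma\subseteq V\mid\sigma\cup(Z\setminus T)\in\Delta\},\qquad\Gamma_{\A}:=\bigcup_{T\in\A}\Gamma_T,$$
$$\A(B):=\{T\in\A\mid T\cap B\neq\emptyset\}.$$
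The degree complexes of Lemma \ref{degree} have the form $\Gamma_{\A}$. The following lemma is the main step of the paper. It says that a member of $\A$ can either be discarded, or be exchanged for a set $B$ at a cost of at most $r-|B|$ in the cohomological degree.

\begin{lem}\label{step}
Let $W\subseteq V$, $T\in\A$, $C:=Z\setminus T$ and $\A':=\A\setminus\{T\}$. Assume that $H^p(W,\Gamma_{\A})\ne0$ and $H^p(W,\Gamma_{\A'})=0$. Then there are sets $B\subseteq C$ and $W\cap C\subseteq W'\subseteq W$, and an integer $1\leqslant i\leqslant r-|B|$, such that
$$W\cup B\notin\Delta,\qquad W'\cup C\in\Delta,\qquad H^{p-i}(W',\Gamma_{\A(B)})\neq0.$$
\end{lem}

\begin{proof}
Put $X:=W\setminus C$. We have $X\cup C\notin\Delta$, since otherwise $W\in\Gamma_T$ and $\mathcal C(W,\Gamma_{\A})=0$.

For $v\in X\cup C$ let $E_v$ be a cochain complex with basis $a_v,b_v,c_v$, where $a_v$ and $b_v$ have degree $0$, and
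$$\begin{cases}
\deg c_v=1,\quad\partial a_v=c_v,\quad\partial b_v=-c_v&\text{if }v\in X,\\
\deg c_v=-1,\quad\partial c_v=b_v-a_v&\text{if }v\in C.
\end{cases}$$
Let $E:=\bigotimes_vE_v$. We encode a basis element of $E$ by a triple $(F,B,\rho)$:
\begin{itemize}
\item $F$ is the set of $v\in X$ with factor $b_v$;
\item $B$ is the set of $v\in C$ with factor $b_v$ or $c_v$;
\item $\rho$ consists of the $v\in X$ with factor $b_v$ or $c_v$, and the $v\in C$ with factor $b_v$.
\end{itemize}
The triples which occur are those with $\rho\subseteq X\cup C$, $F\subseteq\rho\cap X$ and $\rho\cap C\subseteq B\subseteq C$. The degree of $(F,B,\rho)$ is $|\rho|-|F|-|B|$. Each term of its differential adds one element to $\rho$, or removes one from $F$ or from $B$. The element
$$\varepsilon:=\bigotimes_{v\in X}(a_v+b_v)\otimes\bigotimes_{v\in C}b_v=\sum_{F\subseteq X}(F,C,F\cup C)$$
is a cocycle of degree $0$.

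In $\mathcal C(W,\emptyset)\otimes E$, the elements $e_\sigma\otimes(F,B,\rho)$ with $\sigma\cap X\not\subseteq F$ span a subcomplex. The quotient has the remaining elements as a basis. Inside this quotient we define subcomplexes $Y\supseteq Y_0\supseteq Y_1\supseteq Y_2$ by conditions on the basis elements:
$$\begin{array}{ll}
Y:&\rho\notin\Delta\text{ and }\sigma\notin\Gamma_{\A(B)};\\
Y_0:&\rho\notin\Delta\text{ and }\sigma\notin\Gamma_{\A'};\\
Y_1:&\text{the conditions for $Y_0$, and }C\subseteq\rho\text{ (so that $B=C$)};\\
Y_2:&\text{the conditions for $Y_1$, and }F\cup C\in\Delta.
\end{array}$$
Each condition is preserved when $\sigma$ or $\rho$ grows and when $F$ or $B$ shrinks. The inclusion $Y_0\subseteq Y$ holds because $\A(B)\subseteq\A'$.

Below, to {\it vary} one of the four sets $\sigma,F,B,\rho$ means to filter by the sizes of the other three. In each summand of the associated graded complex those three are fixed. If the fourth runs through an interval of sets with more than one member, the summand is a shifted augmented cochain complex of a simplex, and so is acyclic.

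\smallskip
\noindent{\it Claim $1$: The inclusion $Y_1\to Y$ is a quasi-isomorphism.}

In $Y_0/Y_1$ vary $B$. It runs from $\rho\cap C$ to $C\ne\rho\cap C$, so $Y_0/Y_1$ is acyclic.

In $Y/Y_0$ vary $F$. It runs from $\sigma\cap X$ to $\rho\cap X$, and we must check that these sets differ. We have $\sigma\in\Gamma_{\A'}\setminus\Gamma_{\A(B)}$. So $\sigma\in\Gamma_{T'}$ for some $T'$ disjoint from $B$, and therefore $\sigma\cup B\in\Delta$. If $\sigma\cap X=\rho\cap X$, then $\rho\subseteq\sigma\cup B$, contrary to $\rho\notin\Delta$.

\smallskip
\noindent{\it Claim $2$: The map $e_\sigma\mapsto e_\sigma\otimes\varepsilon$ is a quasi-isomorphism $\mathcal C(W,\Gamma_{\A})\to Y_1$.}

If $\sigma\notin\Gamma_{\A}$, then $\sigma\cup C\notin\Delta$, and every surviving term of $e_\sigma\otimes\varepsilon$ has $\rho\supseteq\sigma\cup C$. So this is a chain map to $Y_1$. Filter both sides by $|\sigma|$ and fix $\sigma\notin\Gamma_{\A'}$. In the corresponding summand for $Y_1$, the elements with $\rho\ne\sigma\cup C$ span a subcomplex, which is acyclic by varying $F$. The quotient is zero if $\sigma\in\Gamma_T$. Otherwise it is one-dimensional and spanned by the image of $e_\sigma\otimes\varepsilon$.

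\smallskip
\noindent{\it Claim $3$: $H^p(Y_1/Y_2)\cong H^p(W,\Gamma_{\A'})$.}

In $Y_1/Y_2$ we have $F\cup C\notin\Delta$, so $\rho$ runs freely from $F\cup C$ to $X\cup C$. Hence the subcomplex spanned by the elements with $F\neq X$ is acyclic. As $X\cup C\notin\Delta$, the quotient by it is $\mathcal C(W,\Gamma_{\A'})$.

\smallskip
By the three claims and the hypotheses, the map $H^p(Y_2)\to H^p(Y)$ is onto a non-zero space. We now factor it through another subcomplex of $Y$.

Let $F\subseteq X$ with $F\cup C\in\Delta$, and let $B\subseteq C$. Let $E_{F,B}$ be spanned by the triples $(F,B,\rho)$ with $\rho\notin\Delta$, with the part of the differential that fixes $F$ and $B$. Sending $\rho$ to $\rho\setminus F$ gives
$$H^i(E_{F,B})\cong H^{i+|B|}\big((X\setminus F)\cup B,\ \lk_\Delta F\big).$$
Since $\lk_\Delta F$ is $(r-1)$-Leray and not void, (\ref{shift}) shows that
\begin{equation}\label{cost}
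H^i(E_{F,B})\ne0\ \Longrightarrow\ i\leqslant r-|B|\ \text{ and }\ X\cup B\notin\Delta.
\end{equation}

Let $E^+_{F,B}\subseteq E_{F,B}$ consist of all components of positive degree, together with a vector space complement of the cocycles in degree $0$. Then $H^i(E^+_{F,B})=H^i(E_{F,B})$ for $i\geqslant1$, and $H^i(E^+_{F,B})=0$ for $i\leqslant0$. Put $W_F:=F\cup(W\cap C)$ and
$$Y^+:=\bigoplus_{F\cup C\in\Delta,\ B\subseteq C}\mathcal C(W_F,\Gamma_{\A(B)})\otimes E^+_{F,B}\ \subseteq Y.$$
This is a subcomplex, because the differential of $E$ sends elements of non-negative degree to elements of positive degree. It contains $Y_2$: there $B=C$ and $\rho\supsetneq F\cup C$, so the triple has positive degree. Hence $H^p(Y^+)\ne0$.

Filter $Y^+$ by $|F|+|B|$. The associated graded complex is the direct sum of the displayed tensor products. By the K\"unneth formula there are $F$, $B$ and $i\geqslant1$ with $H^i(E_{F,B})\ne0$ and $H^{p-i}(W_F,\Gamma_{\A(B)})\ne0$. In view of (\ref{cost}), the lemma holds with $W':=W_F$.
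\end{proof}

\begin{lem}\label{system}
Let $W\subseteq V$ and assume that $H^p(W,\Gamma_{\A})\neq0$. Then there are $T_1,\dots,T_m\in\A$ and $B_1,\dots,B_m\subseteq Z$, with $m\geqslant0$, such that
\begin{enumerate}
\item $B_i\cap T_j=\emptyset$ if and only if $i=j$;
\item $|B_j|\leqslant r-1$ and $W\cup B_j\notin\Delta$ for all $j$;
\item $W\cap Z\subseteq T_1\cup\dots\cup T_m$; and
\item $p\leqslant\sum_j(r-|B_j|)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|\A|$. If $\A$ is empty, then $\Gamma_{\A}$ is void, so $W=\emptyset$ and $p=0$, and we take $m=0$.

Otherwise choose $T\in\A$. If $H^p(W,\Gamma_{\A\setminus\{T\}})\neq0$, the induction hypothesis applies. If not, take $C$, $B$, $W'$ and $i$ from Lemma \ref{step}. Since $T\notin\A(B)$, the induction hypothesis gives pairs $(B_j,T_j)$ for $W'$, $\A(B)$ and $p-i$. We add the pair $(B,T)$ to them.

Each $T_j$ meets $B$ because $T_j\in\A(B)$. Since $W'\cup B_j\notin\Delta$ and $W'\cup C\in\Delta$, we have $B_j\not\subseteq C$, so each $B_j$ meets $T$. This proves (1). Properties (2) and (4) follow from $W'\subseteq W$, $W\cup B\notin\Delta$ and $1\leqslant i\leqslant r-|B|$. Finally $W\cap Z\subseteq T\cup(W\cap C)\subseteq T\cup(W'\cap Z)$, which gives (3).
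\end{proof}

\begin{thm}\label{T1}
Let $I$ be a non-zero proper squarefree monomial ideal with $\reg I\leqslant r$. Then $\reg I^{(t+1)}\leqslant n(r,t)$ for all $t\geqslant1$.
\end{thm}

\begin{proof}
Take $\Delta$, $V'$, $\alpha$, $p$ and $\Gamma$ from Lemma \ref{degree}. Let $Z$ be the support of $\alpha$ and let $\A:=\{T\subseteq Z\mid\alpha(T)\leqslant t\}$. A face $F$ of $\Delta$ satisfies $\alpha(V'\setminus F)\leqslant t$ exactly when it contains $Z\setminus T$ for some $T\in\A$. Thus $\Gamma=\Gamma_{\A}$.

Apply Lemma \ref{system} with $W=V'$, so that $Z=\bigcup_jT_j$. Put
$$\widehat T_j:=\{(z,l)\mid z\in T_j,\ 1\leqslant l\leqslant\alpha_z\},\qquad A_j:=(B_j\times\{1\})\cup U_j,$$
where the $U_j$ are pairwise disjoint sets of new points with $|U_j|=r-|B_j|$. The pairs $(A_j,\widehat T_j)$ form an $(r,t)$ set-pair system with $|\alpha|+\sum_j(r-|B_j|)$ points. Therefore $\reg I^{(t+1)}\leqslant|\alpha|+p\leqslant n(r,t)$.
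\end{proof}

To see that the bound is attained, we complete the hypergraph of Example \ref{E1} to an ideal of regularity $r$.

\begin{exm}\label{E2}
With the notation of Example \ref{E1}, let
$$J:=(x_A\mid A\subseteq S,\ |A|=b+1)+(x_Bx_{Y_B}\mid B\subseteq S,\ |B|=b).$$
The first summand is a squarefree Veronese ideal, of regularity $b+1\leqslant r$. Add the other generators one at a time. Each has degree $r$, and the colon of the preceding ideal by $x_Bx_{Y_B}$ is $(x_z\mid z\in S\setminus B)$. Hence $\reg J=r$.

Every minimal prime of $J$ has height at least $t+1$. For $y\in Y_B$, the $t+1$ variables indexed by $(S\setminus B)\cup\{y\}$ generate a minimal prime, and every variable lies in one of these primes. So the product of all the variables is a minimal generator of $J^{(t+1)}$. For a suitable $b$ its degree is $\lambda(r,t)$.
\end{exm}

We can now prove the main result.

\begin{thm}\label{T2}
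For every $t\geqslant1$ there is $r_0(t)$ such that, for $r\geqslant r_0(t)$, the maximum of $\reg I^{(t+1)}$ over all squarefree monomial ideals with $\reg I\leqslant r$ equals $\eta(r,t+1)=\lambda(r,t)$.
\end{thm}

\begin{proof}
The maximum is at most $n(r,t)$ by Theorem \ref{T1}, and at least $\lambda(r,t)$ by Example \ref{E2}. Now apply Lemma \ref{R3}.
\end{proof}

\begin{cor}\label{C1}
Let $d,t\geqslant1$ and let $\Delta$ be a $d$-Leray complex over any field. Then $\T_t(\Delta)$ is $(n(d+1,t)-1)$-Leray. If $d\geqslant r_0(t)-1$, then $\T_t(\Delta)$ is $(\eta(d+1,t+1)-1)$-Leray, and this bound cannot be lowered.
\end{cor}

\begin{proof}
We may assume that $\T_t(\Delta)$ is neither void nor the full simplex. A set $\sigma$ is a nonface of $\T_t(\Delta)$ if and only if $|\sigma\setminus F|\geqslant t+1$ for every facet $F$ of $\Delta$, that is, $x_\sigma\in I_\Delta^{(t+1)}$. As in \cite{Se}, Lemma \ref{facts}(3) with $m=x_V$ gives $\reg I_{\T_t(\Delta)}\leqslant\reg I_\Delta^{(t+1)}$. The bounds now follow from Theorems \ref{T1} and \ref{T2}. If $I_\Delta$ is the ideal of Example \ref{E2} with $r=d+1$ and the best $b$, then $\T_t(\Delta)$ is the boundary of a simplex on $\lambda(d+1,t)$ vertices. It is not $(\lambda(d+1,t)-2)$-Leray.
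\end{proof}

\section{Regularity of ordinary powers}

For ordinary powers we extract set-pair systems directly from colon ideals. The argument follows the idea of representative families \cite{Mo}. We need a refinement of the bound for intersections in \cite{He}.

\begin{lem}\label{cap}
For non-zero monomial ideals $P$ and $Q$,
$$\reg(P\cap Q)\leqslant\reg Q+\max\{\reg(P:w)\mid w\text{ is a monomial in }Q\}.$$
\end{lem}

\begin{proof}
If $R(-\beta)$ is a summand of the $i$-th term of the minimal multigraded free resolution of $Q$, then $x^\beta\in Q$ and $|\beta|-i\leqslant\reg Q$. Keep only the components of this resolution in the multidegrees of monomials of $P$. The result is a resolution of $P\cap Q$ in which $R(-\beta)$ is replaced by $(P:x^\beta)(-\beta)$. So $\reg(P\cap Q)$ is at most the largest of the numbers $\reg(P:x^\beta)+|\beta|-i$.
\end{proof}

\begin{thm}\label{T3}
Let $I$ be a non-zero proper monomial ideal with $\reg I\leqslant r$. Then $\reg I^s\leqslant 2r\binom{rs}{r}$ for all $s\geqslant1$. For each $r\geqslant2$ there is such an ideal with $\reg I^2>\frac12\binom{2r-2}{r-1}$.
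\end{thm}

\begin{proof}
Put $N:=\binom{rs}{r}$. The minimal generators of $I$ have degree at most $r$. For a monomial $m$ let $[m]:=\{(v,l)\mid1\leqslant l\leqslant\deg_{x_v}m\}$, and for $A\subseteq[m]$ let $x^A:=\prod_{(v,l)\in A}x_v$. For a monomial $f$, we have $x^Af\mid m$ if and only if $f=x^{A'}$ for some $A'\subseteq[m]\setminus A$.

A {\it position} consists of a monomial $m$ and two lists $(G_i,F_i)_{i\leqslant a}$ and $(G'_j,E_j)_{j\leqslant b}$ of pairs of disjoint subsets of $[m]$, such that
\begin{itemize}
\item $|G_i|,|G'_j|\leqslant r(s-1)$, $\ |F_i|,|E_j|\leqslant r$, and $x^{E_j}\in I$;
\item $G_h\cap F_i\neq\emptyset$ for $h<i$, and $E_h\cap G'_j\ne\emptyset$ for $h<j$.
\end{itemize}
By Lemma \ref{Bol}(2) we have $a,b\leqslant N$. To a position we attach the ideals
$$D:=\sum_{i\leqslant a}(x^{G_i}I:m)\quad\text{and}\quad P:=(I^s:m)+D.$$
We show by descending induction on $a+b$ that $\reg P\leqslant r(2N-b)$. For $m=1$ and empty lists, this is the first assertion of the theorem. For $G\subseteq[m]$ put $Q_G:=x^GI:m=I:(m/x^G)$. By Lemma \ref{facts}(2), $\reg Q_G\leqslant r$.

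\smallskip
\noindent{\it Case $1$}: There is $G\subseteq[m]$ with $|G|\leqslant r(s-1)$, $Q_G\neq R$ and $Q_G\not\subseteq D$.

Choose a minimal generator $e$ of $I$ such that $e/f\notin D$, where $f:=\gcd(e,m/x^G)$. Write $f=x^F$ with $F\subseteq[m]\setminus G$. Then $F$ meets every $G_i$, for otherwise $x^{G_i}f\mid m$ and $e/f\in D$. Appending $(G,F)$ to the first list gives a position with ideal $P+Q_G$. Thus $\reg(P+Q_G)\leqslant r(2N-b)$.

Next, $G$ meets every $E_j$ because $Q_G\ne R$. For a monomial $w\in Q_G$ there is $E\subseteq[mw]\setminus G$ such that $x^E$ is a minimal generator of $I$. Replacing $m$ by $mw$ and appending $(G,E)$ to the second list gives a position with ideal $P:w$. Thus $\reg(P:w)\leqslant r(2N-b-1)$, and Lemma \ref{cap} gives $\reg(P\cap Q_G)\leqslant r(2N-b)$. The bound for $P$ follows from the exact sequence
$$0\to P\cap Q_G\to P\oplus Q_G\to P+Q_G\to0.$$

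\noindent{\it Case $2$}: There is no such $G$.

We claim that $P=D$ or $P=R$. By Lemma \ref{facts}(1) this gives $\reg P\leqslant rN\leqslant r(2N-b)$.

Suppose that $w\notin D$ is a monomial with $e_1\cdots e_s\mid mw$, for minimal generators $e_j$ of $I$. Assume that $e_1\cdots e_{i-1}\mid m$ for some $i\leqslant s$, which is trivially true for $i=1$. Put $u:=\prod_{j\ne i}e_j$ and write $\gcd(u,m)=x^G$ with $G\subseteq[m]$. Then $|G|\leqslant r(s-1)$ and $w\in Q_G\setminus D$, so $Q_G=R$. Hence $e_i'x^G\mid m$ for some minimal generator $e_i'$ of $I$. Since $e_1\cdots e_{i-1}\mid x^G$ and $(u/x^G)\mid w$, we get $e_1\cdots e_{i-1}e_i'\mid m$ and $e_i'u\mid mw$. We may therefore replace $e_i$ by $e_i'$ and pass to $i+1$. In the end $m\in I^s$, so $P=R$, as claimed.

\smallskip
For the last assertion take the ideal $J$ of Example \ref{E2} with $b=t=r-1$. Then $|S|=2r-2$ and each $x_{Y_B}$ is a single variable $y_B$. The minimal generators of $J^2:x_S$ which involve only these variables are the products $y_By_{S\setminus B}$. They form a regular sequence of $c:=\frac12\binom{2r-2}{r-1}$ quadrics, which generates an ideal of regularity $c+1$. By Lemma \ref{facts}(2) and (3), $\reg J^2\geqslant c+1$.
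\end{proof}

\end{document}
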